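# The split-signature Ward correspondence with sharp regularity on all Zollfrei backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mason showed that smooth anti-self-dual Yang–Mills fields on the conformally flat $S^2\times S^2$ of signature $(2,2)$ correspond to holomorphic bundles on $\mathbb{CP}^3$ with a smooth Hermitian metric over $\mathbb{RP}^3$. We extend this correspondence to every Zollfrei anti-self-dual conformal structure on $S^2\times S^2$ and determine its exact regularity. For every $s>1$, connections of Sobolev class $H^s$ correspond bijectively to twistor metrics of class $H^{s+1/2}$. The statement fails at the scale-invariant exponent $s=1$, and it has no exact analogue in Hölder spaces.

## 1. Introduction

### Previous results

Let $G$ be a compact Lie group, and give $S^2\times S^2$ the difference of the two round metrics. The main theorem of Mason [M] is a bijection between:

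- gauge classes of $C^\infty$ anti-self-dual (ASD) $G$-connections on this space;
- holomorphic $G_{\mathbb C}$-bundles on $\mathbb{CP}^3$ with a $C^\infty$ reduction to $G$ over $\mathbb{RP}^3$.

For $G=U(n)$ the reduction is a Hermitian metric $h$.

In finite regularity, [M] has only one implication: $h\in C^{k+1,\alpha'}$ gives a $C^{k,\alpha}$ connection for $\alpha<\alpha'$. Mason suggests that, conversely, $h$ has one more derivative than the connection. He notes that his construction loses many derivatives and so cannot give a definitive theorem [M, §3.1, Remark 2].

Call a smooth conformal structure of signature $(2,2)$ on $M=S^2\times S^2$ a *Zollfrei background* if its Weyl tensor is anti-self-dual and all its null geodesics are embedded circles. LeBrun and Mason [LM] showed that these form an infinite-dimensional family, containing all ASD structures near the flat one. They also showed that each determines a totally real submanifold $P\cong\mathbb{RP}^3$ of $\mathbb{CP}^3$.

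There are related smooth correspondences for abelian monopoles [N] and for transport equations on surfaces [BP]. The half-derivative smoothing of the *linear* X-ray transform is classical. To my knowledge, Mason's theorem has remained the strongest result on the nonlinear correspondence.

### New results

Write $H^s$ for the $L^2$-Sobolev spaces, with $H^\infty=C^\infty$.

**Theorem A.** *Let $M$ be any Zollfrei background, $G$ a compact Lie group, and $1<s\le\infty$. There is a natural bijection between:*

1. *ASD $G$-connections of class $H^s$ over $M$, modulo bundle isomorphisms of class $H^{s+1}$;*
2. *isomorphism classes of holomorphic principal $G_{\mathbb C}$-bundles on $\mathbb{CP}^3$ with a reduction to $G$ over $P$ of class $H^{s+1/2}$.*

There is no smallness, stability or topological hypothesis. Mason's theorem is the case of the flat background with $s=\infty$.

**Corollary B.** *For $s>1$, every unitary ASD connection of class $H^s$ on a Zollfrei background is an $H^s$-limit of smooth ASD connections.*

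**Theorem C (sharpness).** *Let $G=U(1)$, on any Zollfrei background.*

1. *There is an ASD connection of class $H^1$ that corresponds to no holomorphic bundle with a continuous metric over $P$.*
2. *For each non-integer $\mu>1$ there is a $C^\mu$ ASD connection whose twistor metric lies in no $C^{\mu'}$ with $\mu'>\mu$. Moreover, there is no $\mu'$ for which $C^\mu$ connections correspond exactly to $C^{\mu'}$ metrics.*

Thus the gain of one derivative suggested in [M] does not hold.

The smooth construction in §5.2 follows Mason. The analysis adapts ideas from velocity averaging [GLPS], Meyer's telescoping argument [Me], Yomdin's polynomial approximation [Y], Webster's rapid iteration [W] and Rauch's microlocal product lemma [R]. The versions needed are proved below.

## 2. The geometry and the correspondence

An *$\alpha$-plane* is a totally null self-dual 2-plane. A connection is ASD exactly when its curvature vanishes on all $\alpha$-planes.

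Reduce the structure group of $TM$ to $SO(2)\times SO(2)$. In an adapted orthonormal frame put $Z_1=e_1+ie_2$ and $Z_2=e_3+ie_4$, with orientations chosen so that $Z_1,Z_2$ span an $\alpha$-plane. The complex $\alpha$-planes
$$\Pi_\lambda=\operatorname{span}(\ell_1,\ell_2),\qquad \ell_1=Z_1+\lambda\bar Z_2,\quad \ell_2=Z_2+\lambda\bar Z_1,\qquad |\lambda|\le1,$$
form a closed disc bundle $\pi:\mathcal F\to M$. A change of frame rotates $\lambda$.

The boundary $Y=\partial\mathcal F$ consists of the real $\alpha$-planes, and there $\ell_2=\lambda\bar\ell_1$. Write $\lambda=e^{i(\theta+ir)}$ and $X=\partial_\theta$.

We use the following results of [LM, §§3–7], where the opposite orientation convention is used. For the flat background they are in [M, §2].

- **(G1)** There is a smooth involutive complex subbundle $\mathcal D\subset T_{\mathbb C}\mathcal F$ of rank 3. It contains $\partial_{\bar\lambda}$, and at $(x,\lambda)$ it projects onto $\Pi_\lambda$.
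- **(G2)** There is a smooth map $q:\mathcal F\to\mathbb{CP}^3$ with $q_*\mathcal D\subset T^{0,1}$. The set $P=q(Y)$ is a smooth totally real $\mathbb{RP}^3$, and $q:\mathcal F\setminus Y\to\mathbb{CP}^3\setminus P$ is a diffeomorphism.
- **(G3)** The map $q:Y\to P$ is a smooth bundle of 2-spheres $S_z$. Each $S_z$ is the tangent lift of an embedded $\alpha$-surface in $M$, and $TS_z\subset\mathcal D$.

We identify $\mathcal F\setminus Y$ with $\mathbb{CP}^3\setminus P$. On $Y$ put $\beta=q_*X$, which is nowhere zero by (G3). We need one consequence.

- **(G4)** The map $\beta/|\beta|$ is a diffeomorphism from $S_z$ to the unit sphere of $T_zP$.

To see this, take $c\neq0$ and let $W$ be the local vector field tangent to the spheres with $\pi_*W=\operatorname{Re}(c\ell_1)$. Then $\pi_*[X,W]=\operatorname{Re}(ic\lambda\bar Z_2)$ is not null, so $[X,W]\notin TS_z+\mathbb RX$. Hence the derivative $q_*[W,X]$ of $\beta$ along $W$ is not a multiple of $\beta$. So $\beta/|\beta|$ is an immersion between 2-spheres, and therefore a diffeomorphism.

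Let $V\to M$ be a smooth Hermitian bundle with a unitary connection $A$ of class $H^s$, $s\ge1$. Its curvature is in $L^2$. Let $E\to\mathbb{CP}^3$ be a holomorphic vector bundle, and $h$ a continuous positive definite Hermitian metric on $E|_P$.

**Definition.** A *twistor identification* between $(V,A)$ and $(E,h)$ is a continuous isomorphism $g:q^*E\to\pi^*V$ over $\mathcal F$ that is isometric over $Y$ and satisfies
$$\bar\partial g+(\pi^*A)^{0,1}g=0\quad\text{on }\mathcal F\setminus Y. \tag{2.1}$$
The equation is understood in distributions, in holomorphic frames of $E$ and smooth frames of $V$. When $g$ exists we say that the two objects *correspond*.

A continuous function whose $\bar\partial$ is in $L^2_{\rm loc}$ lies in $H^1_{\rm loc}$. So the Leibniz and chain rules apply to such $g$.

For $U(n)$, the precise form of Theorem A is the following.

**Theorem A′.** *Let $1<s<\infty$.*

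**(a)** *Every $H^s$ ASD connection corresponds to some $(E,h)$ with $h\in H^{s+1/2}$.*

**(b)** *Every $(E,h)$ with $h\in H^{s+1/2}$ corresponds to an $H^s$ ASD connection. It can be taken smooth if $h$ is smooth.*

**(c)** *Let $g,g'$ be twistor identifications, with $A,A'\in H^s$ and $h,h'$ continuous. The relation $g'\circ q^*\Phi=\pi^*\gamma\circ g$ is a bijection between holomorphic isomorphisms $\Phi:(E,h)\to(E',h')$ and unitary $H^{s+1}$ isomorphisms $\gamma:(V,A)\to(V',A')$.*

The case $s=\infty$ follows, since by (c) the pair given by (a) for a smooth connection does not depend on $s$.

## 3. Analytic lemmas

Fix $1<s<\infty$, and put
$$t=s+\tfrac12,\qquad \delta=\min\{\tfrac{s-1}2,\tfrac14\},\qquad p=\frac2{1-\delta}>2,\qquad b=\frac{1+\delta}2>\frac12 .$$
Fix an integer $k>1/\delta$.

Let $f\in H^a$ be a section of a bundle over a closed manifold. Its *dyadic approximants* $f_j$ are its projections onto the eigenvalues $\le4^j$ of a Laplacian. They are smooth and converge to $f$ in $H^a$. There is a sequence $(c_j)\in\ell^2$ such that
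$$\|f_j\|_{H^{a+l}}\le C_l2^{jl}\quad(l\ge0),\qquad \|f_{j+1}-f_j\|_{H^\sigma}\le C_\sigma2^{j(\sigma-a)}c_j\quad(\sigma\in\mathbb R). \tag{3.1}$$

We also use the standard converse.

**Summation principle.** If $\|d_j\|_{H^\sigma}\le C2^{j(\sigma-a)}c_j$ for one $\sigma<a$ and one $\sigma>a$, then $\sum d_j$ converges in $H^a$.

Indeed, the $i$-th dyadic piece of $d_j$ has $H^a$ norm at most $C2^{-\epsilon|i-j|}c_j$, and Young's inequality applies.

### 3.1 Averaging

For a function $w$ on $Y$, let $\|w\|_{L^2H^\sigma}$ be the $L^2(M)$ norm of its $H^\sigma$ norm on the circles $Y_x$.

**Lemma 1.** *We have $\|q^*f\|_{L^2H^{-b}}\le C\|f\|_{H^{-1/2}(P)}$. Dually, integration over the spheres $S_z$ against a smooth density is bounded from $L^2H^b$ to $H^{1/2}(P)$.*

*Proof.* It suffices to estimate $\chi\,q^*f$ for smooth $f$ and a cutoff $\chi$ on $Y$ of small support. Put
$$\kappa(\tau)=\sum_m(1+m^2)^{-b}e^{im\tau}.$$
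Since $2b>1$, a dyadic decomposition of the sum gives $|\kappa^{(l)}(\tau)|\le C_l|\tau|^{-l}$ near $0$, for all $l\ge0$.

Let $\varphi_\tau$ be the flow of $X$. Up to a constant,
$$\|\chi q^*f\|^2_{L^2H^{-b}}=\int_Y\int_{S^1}\kappa(\tau)\,(\chi q^*f)(\varphi_\tau y)\,\overline{(\chi q^*f)(y)}\,d\tau\,dy,$$
and only small $\tau$ contribute.

In a local trivialization $y=(z,v)\in\mathbb R^3\times S^2$ we have $q(\varphi_\tau y)=z+\tau\tilde\beta(z,v,\tau)$, where $\tilde\beta$ is smooth and equals $\beta$ at $\tau=0$. By (G4), for each sign of $\tau$, passing from $(|\tau|,v)$ to the polar coordinates $(\rho,\omega)$ of $w=\tau\tilde\beta$ is a diffeomorphism up to $\tau=0$.

The integral therefore equals $\langle Tf,f\rangle$, where $Tf(z)=\int K(z,w)f(z+w)\,dw$ and $K$ is a sum of two terms
$$\rho^{-2}\,\kappa\big(\rho\,c(z,\rho,\omega)\big)\,e(z,\rho,\omega).$$
Here $c>0$ and $e$ are smooth up to $\rho=0$, and $e$ has compact support. Thus
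$$|\partial_z^\alpha\partial_w^{\alpha'}K|\le C|w|^{-2-|\alpha'|}.$$
Decomposing dyadically in $w$ shows that the Fourier transform of $K$ in $w$ is a symbol in $S^{-1}_{1,0}$. Hence $T:H^{-1/2}\to H^{1/2}$ is bounded. ∎

### 3.2 Traces on degenerate curves

For an interval $I$ of length at most 1, put
$$[F]_I^2=\iint_{I\times I}\frac{|F(\theta)-F(\theta')|^2}{|\theta-\theta'|^{1+2b}}\,d\theta\,d\theta'.$$
The curve in the next lemma need not be immersed.

**Lemma 2.** *If $\gamma\in C^k(I,\mathbb R^2)$, then $[f\circ\gamma]_I\le C\|f\|_{H^{1+\delta}(\mathbb R^2)}$. The constant depends on $\gamma$ only through bounds for $\gamma',\dots,\gamma^{(k)}$.*

*Proof.* Let $\mathfrak m=\gamma_*(|\gamma'|\,d\theta)$. We first show that $\mathfrak m(B)\le C\rho^{1-1/k}$ for every ball $B$ of radius $\rho\le1$.

Cut $I$ into $O(\rho^{-1/k})$ intervals of length at most $\rho^{1/k}$. On each, $\gamma=T+e$, where $T$ is a polynomial of degree $<k$, $|e|\le C\rho$ and $\int|e'|\le C\rho$. Where $\gamma\in B$, each component $T_i$ lies in an interval of length $C\rho$. A nonconstant $T_i$ takes each value fewer than $k$ times, so $\int|T_i'|\le C\rho$ over that set. Summing over the intervals proves the claim.

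Now let $f$ be real with Fourier support in $|\xi|\le N$, where $N\ge1$. Then $f=f*\phi_N$ for a rescaled Schwartz function $\phi_N$. The claim gives $|\phi_N|*\mathfrak m\le CN^{1+1/k}$, and so
$$\int\big(|f|^2+N^{-2}|\nabla f|^2\big)\,d\mathfrak m\le CN^{1+1/k}\|f\|_{L^2}^2 .$$

Put $F=f\circ\gamma$. For $\tau>0$, the quantity $|F(\theta+\tau)-F(\theta)|^2$ is bounded by each of
$$\tau\int_\theta^{\theta+\tau}|F'|^2\qquad\text{and}\qquad4\int_\theta^{\theta+\tau}|F||F'|.$$
The second bound uses $|x-y|^2\le2\big||x|x-|y|y\big|$. Since $|F'|\le|\nabla f(\gamma)||\gamma'|$ and $\gamma'$ is bounded,
$$\int|F(\theta+\tau)-F(\theta)|^2d\theta\le C\tau\min(1,\tau N)\,N^{2+1/k}\|f\|_{L^2}^2 .$$
Integrating against $\tau^{-1-2b}d\tau$ gives $[F]_I\le CN^{b+1/2+1/(2k)}\|f\|_{L^2}$. The exponent is less than $1+\delta$, so we may sum over the dyadic pieces of a general $f$. ∎

### 3.3 Rough $\bar\partial$-operators

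For a form $a$ on the ball $B_R\subset\mathbb C^3$, define the Morrey norm
$$\|a\|_R=\sup_{\zeta\in\mathbb C^3,\ \rho>0}\rho^{-2-\delta}\|a\|_{L^2(B_\rho(\zeta)\cap B_R)}.$$

**Lemma 3.** *Let $a$ be a matrix of $(0,1)$-forms with $\|a\|_R<\infty$ and $\bar\partial a+a\wedge a=0$. Near $0$ there is a continuous invertible matrix function $\Phi$ with $\bar\partial\Phi+a\Phi=0$.*

*Proof.* Dilation by $\epsilon$ multiplies the norm by at most $\epsilon^\delta$. So we may assume that $a$ is defined on $B_1$ and that $\|a\|_1$ is as small as we please.

Let $\frac12\le R'<R\le1$. Take the Koppelman–Leray homotopy formula on a ball [HL, Chapters 1–2], and average it over radii in the middle third of $[R',R]$. The boundary integrals become volume integrals, and for $(0,1)$-forms we obtain
$$\omega=\bar\partial T\omega+T\bar\partial\omega\quad\text{on }B_{R'}.$$
The kernels of $T$ are supported in a compact subset of $B_R$ in the integration variable $\zeta'$. They are continuous in $\zeta\ne\zeta'$ and bounded by $C(R-R')^{-N}|\zeta-\zeta'|^{-5}$, for a fixed $N$. By mollification the formula holds whenever $\omega,\bar\partial\omega\in L^1$.

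With $\Lambda=C(R-R')^{-N}$, we claim that
$$\|Ta\|_{L^\infty}\le\Lambda\|a\|_R,\qquad\|T(a\wedge a)\|_{R'}\le\Lambda\|a\|_R^2. \tag{3.2}$$
Normalize $\|a\|_R=1$ and put $\rho_j=2^{1-j}$. The shell $|\zeta-\zeta'|\sim\rho_j$ contributes $O(\Lambda\rho_j^\delta)$ to $Ta$. This proves the first bound, and also the continuity of $Ta$.

For the second bound, let $F_j(\zeta)$ be the mean of $|a|^21_{B_R}$ over $B_{\rho_j}(\zeta)$. Then $|T(a\wedge a)|\le C\Lambda\sum_{j\ge0}\rho_jF_j$. We have $F_j\le C\rho_j^{2\delta-2}$, and Fubini's theorem gives $\int_{B_\rho}F_j\le\rho^{4+2\delta}$ for every ball of radius $\rho$. Hence $\|F_j\|_{R'}\le C\rho_j^{\delta-1}$. Summing over $j$ proves (3.2).

Put $\phi=1-Ta$. If $\Lambda\|a\|_R\le\frac12$, the transformed form
$$a'=\phi^{-1}(\bar\partial\phi+a\phi)=-\phi^{-1}\big(T(a\wedge a)+a\,Ta\big)$$
satisfies $\|a'\|_{R'}\le4\Lambda\|a\|_R^2$. Since $\phi\in C^0\cap H^1_{\rm loc}$, mollifying $\phi$ shows that $\bar\partial a'+a'\wedge a'=0$.

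Iterate with radii $R_i=\frac12+2^{-i-1}$. The norms $\epsilon_i$ of the successive forms $a_i$ satisfy $\epsilon_{i+1}\le C_0^{i+1}\epsilon_i^2$, and $\|\phi_i-1\|_\infty\le C_0^{i+1}\epsilon_i$. For small $\epsilon_0$, the products $\Phi_i=\phi_0\cdots\phi_{i-1}$ therefore converge uniformly on $B_{1/2}$ to an invertible $\Phi$. Finally, $\bar\partial\Phi_i+a\Phi_i=\Phi_ia_i\to0$ in $L^2$. ∎

**Lemma 4.** *Let $\Omega\subset\mathbb{CP}^3$ be open, $\omega\in L^2_{\rm loc}(\Omega)$ and $\eta\in L^1_{\rm loc}(\Omega)$. If $\bar\partial\omega=\eta$ off $P$, then $\bar\partial\omega=\eta$ on $\Omega$. In particular, a continuous function on $q^{-1}(\Omega)$ that is holomorphic off $Y$ is the pull-back of a holomorphic function on $\Omega$.*

*Proof.* Since $P$ has codimension 3, cutoffs removing an $\epsilon$-neighbourhood of $P$ have gradients of $L^2$ norm $O(\epsilon^{1/2})$. Multiply test forms by them and let $\epsilon\to0$. The last statement follows because $q$ is proper, so the function is locally bounded on $\Omega$. ∎

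## 4. Proof of Theorem A′(c)

We use the following fact.

**(U)** A continuous invertible matrix function on the closed disc, holomorphic inside and unitary on the boundary, is constant.

Indeed, on the boundary both the function and its adjoint, which equals its inverse, have only nonnegative Fourier modes.

**Lemma 5.** *Let $\tau$ be a continuous section of a bundle over $M$ with an $H^s$ connection $\nabla=d+A$. If $\pi^*\tau$ is annihilated by $(\pi^*\nabla)^{0,1}$ on $\mathcal F\setminus Y$, then $\nabla\tau=0$ and $\tau\in H^{s+1}$.*

*Proof.* The hypothesis says that
$$\nabla_{Z_1}\tau+\lambda\nabla_{\bar Z_2}\tau=0=\nabla_{Z_2}\tau+\lambda\nabla_{\bar Z_1}\tau$$
as distributions in $(x,\lambda)$. Hence $d\tau=-A\tau$, and so $\tau\in H^1$. In dimension four, $H^s\cdot H^\sigma\subset H^{\min(s,\sigma-1+\delta)}$ for $\sigma\ge1$. Thus $\tau\in H^\sigma$ implies $\tau\in H^{\min(s+1,\sigma+\delta)}$, and we iterate. ∎

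Given $\Phi$, the map $g'(q^*\Phi)g^{-1}$ is holomorphic on each disc and unitary on its boundary. By (U) it equals $\pi^*\gamma$ for a continuous unitary $\gamma$. By (2.1) and Lemma 5, applied to $\operatorname{Hom}(V,V')$, the map $\gamma$ is parallel and of class $H^{s+1}$.

Given $\gamma$, the map $g'^{-1}(\pi^*\gamma)g$ is a continuous isomorphism, holomorphic off $Y$ and isometric on $Y$. By Lemma 4 it equals $q^*\Phi$ for an isomorphism $\Phi:(E,h)\to(E',h')$. ∎

## 5. Proof of Theorem A′(b)

### 5.1 Factorization

Let $\mathcal A$ be the Banach algebra of $n\times n$ matrix functions in $H^b(S^1)$. Let $\mathcal A_+$ be the subalgebra with no negative Fourier modes.

We use the classical factorization theorem for positive matrix functions [GK, CG]. Every pointwise positive definite $\eta\in\mathcal A$ can be written uniquely as
$$\eta=g^*g,\qquad g,g^{-1}\in\mathcal A_+,\qquad g(0)>0.$$
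This holds for every Sobolev exponent greater than $\frac12$. Write $g=\mathbf g(\eta)$.

The linearized equation has a unique solution with $\dot g(0)$ Hermitian. If $\vartheta=(g^*)^{-1}\dot\eta\,g^{-1}=\sum\vartheta_m\lambda^m$, that solution is
$$\dot g=\Big(Sg(0)^{-1}+\sum_{m>0}\vartheta_m\lambda^m\Big)g,\qquad\text{where}\quad Sg(0)^{-1}+g(0)^{-1}S=\vartheta_0 .$$
So $\mathbf g$ is smooth, by the inverse function theorem. Since $H^b\cdot H^{-b}\subset H^{-b}$, the formula also shows:

**(F)** The derivative $D\mathbf g(\eta)$ extends to a bounded operator on $H^{-b}$, which depends smoothly on $\eta\in\mathcal A$ in operator norm.

Each $x_0\in M$ has a neighbourhood $O$ such that $q^*E$ has a smooth frame $e$ over $\pi^{-1}(\bar O)$ that is holomorphic on every disc. To construct it, write the operator along the discs in a smooth frame as $\partial_{\bar\lambda}+c(x,\lambda)$, and extend $c$ smoothly to $\lambda\in\mathbb C$. Holomorphic bundles on $\mathbb C$ are trivial, so we may arrange $c(x_0,\cdot)=0$. Cut $c$ off in $1<|\lambda|<2$. For $x$ near $x_0$, solve $e=1-\mathcal C(ce)$ by a Neumann series, where $\mathcal C$ is the solid Cauchy transform. The solution is smooth by elliptic regularity.

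Let $\eta(x)$ be the Gram matrix of $e$ for the metric $q^*h$ on the circle $Y_x$, and put
$$g(x,\cdot)=\mathbf g(\eta(x))=g^{(0)}(x)+\lambda g^{(1)}(x)+\cdots .$$
We regard $g$ as an isomorphism $q^*E\to\mathbb C^n$ over $\pi^{-1}(O)$. It is isometric on $Y$.

### 5.2 Smooth metrics

Suppose $h$ is smooth. Then $g$ is smooth.

By (G2), $q^*E$ has a flat partial connection along $\mathcal D$ for which pull-backs of holomorphic sections are parallel. Let $\omega$ be its form in the frame $e$. Transported by $g$, its form becomes
$$\mathbf a(L)=g\,\omega(L)\,g^{-1}-(Lg)g^{-1},\qquad L\in\mathcal D. \tag{5.1}$$
We have $\mathbf a(\partial_{\bar\lambda})=0$.

Choose lifts $L_i\in\mathcal D$ of $\ell_i$ and put $a_i=\mathbf a(L_i)$. The bracket $[\partial_{\bar\lambda},L_i]$ is vertical and lies in $\mathcal D$, so it is a multiple of $\partial_{\bar\lambda}$. Flatness therefore makes $a_i$ holomorphic in $\lambda$.

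Along $S_z$ the partial connection preserves $q^*h$, so $\mathbf a$ is skew-Hermitian on real vectors tangent to $S_z$. Since $\ell_2=\lambda\bar\ell_1$ on $Y$, this gives $a_2=-\lambda a_1^*$ for $|\lambda|=1$. Comparing Fourier modes,
$$a_1=C_0+\lambda C_1,\qquad a_2=-C_1^*-\lambda C_0^*$$
for matrix functions $C_0,C_1$ on $O$.

Hence $\mathbf a=\pi^*A|_{\mathcal D}$ for a unique skew-Hermitian 1-form $A$ on $O$, determined by
$$A(Z_i)=\big(g\,\omega(L_i)g^{-1}-(L_ig)g^{-1}\big)\big|_{\lambda=0}. \tag{5.2}$$
Flatness along $\mathcal D$ says that $A$ is ASD, and (5.1) is equation (2.1).

### 5.3 Rough metrics

Let $h\in H^t$. Its dyadic approximants $h_j$ converge uniformly, so they are uniformly positive for large $j$. Let $\eta_j,g_j,A_j$ be the associated objects on $O$.

The entries of $\partial_x^\alpha\eta_j$ are combinations, with fixed smooth coefficients, of pull-backs of derivatives of $h_j$ of order at most $|\alpha|$. The curves $q|_{Y_x}$ form a compact family of immersions. The trace theorem, Lemma 1 and (3.1) give
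$$\sup_x\|\partial_x^\alpha\eta_j(x)\|_{H^{t-1}}\le C2^{j|\alpha|},\qquad\|\partial_x^\alpha(\eta_{j+1}-\eta_j)\|_{L^2H^{-b}}\le C2^{j(|\alpha|-s-1)}c_j. \tag{5.3}$$

Write
$$g_{j+1}-g_j=R_j(x)(\eta_{j+1}-\eta_j),\qquad R_j=\int_0^1D\mathbf g\big((1-\tau)\eta_j+\tau\eta_{j+1}\big)\,d\tau .$$
Since $t-1>b$, all the arguments of $D\mathbf g$ lie in one compact set of positive elements of $\mathcal A$. By (F), the chain rule and (5.3), the operator $\partial_x^\alpha R_j$ has norm at most $C2^{j|\alpha|}$ on $H^{-b}$.

Fourier coefficients are continuous functionals on $H^{-b}$. So for $m=0,1$ and every integer $l\ge0$,
$$\|g^{(m)}_{j+1}-g^{(m)}_j\|_{H^l(O)}\le C_l2^{j(l-s-1)}c_j .$$
By the summation principle, $g_j^{(0)}$ and $g_j^{(1)}$ converge in $H^{s+1}_{\rm loc}$. By the trace theorem, also $g_j^{\pm1}\to g^{\pm1}$ uniformly.

Formula (5.2) involves only $g^{(0)}$, its inverse, $g^{(1)}$ and, linearly, $dg^{(0)}$. Since $s+1>2$, the forms $A_j$ converge in $H^s_{\rm loc}$ to some $A$. The ASD equation and (2.1) pass to the limit.

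On overlaps, two such maps $g$ differ by a unitary function of $x$, by (U). Evaluating at $\lambda=0$ shows that this function is in $H^{s+1}_{\rm loc}$. These transition functions define a Hermitian bundle $V$ and a global map $g$. The local connections agree because (2.1) determines $A$ from $g$.

It remains to give $V$ a smooth structure. Put a smooth metric on the smooth bundle $V_0=q^*E|_{\lambda=0}$. The unitary part of the polar decomposition of $g|_{\lambda=0}$ is an $H^{s+1}$ isometry $V_0\to V$. Transporting $A$ and $g$ to $V_0$ proves (b). ∎

The same construction applied to the $h_j$ gives smooth ASD connections on $V_0$ converging to $A$ in $H^s$.

## 6. Proof of Theorem A′(a)

### 6.1 Parallel frames on the spheres

Fix $z_0\in P$ and coordinates $z\in\mathbb R^3$ centred there. Let $\nu:\mathcal N\to S^2$ be a tubular neighbourhood of $\pi(S_{z_0})\cong S^2$. For a small ball $U$, the map $(q,\nu\circ\pi)$ identifies $Y|_{\bar U}$ with $\bar U\times S^2$. In these coordinates $(z,v)$, **the coordinate $v$ is constant on each circle $Y_x$**.

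For a continuous function $f$ on $\bar U$, put $[f]=\sup_c[f\circ c]_I$. The supremum is over all curves $c:I\to U$ with $|I|\le1$ and $|c^{(i)}|\le1$ for $1\le i\le k$. For each $\epsilon>0$,
$$\|f\|_{\mathcal B}=\|f\|_\infty+\epsilon[f]$$
is a Banach algebra norm. Write $L^p\mathcal B=L^p(S^2_v;\mathcal B)$. We need two estimates.

First, let $F\in H^s(M)$ and $\tilde F=\pi^*F$. Then
$$\Big\|\,\|\tilde F(\cdot,v)\|_{C^\delta(\bar U)}+[\tilde F(\cdot,v)]\,\Big\|_{L^p(S^2)}\le C\|F\|_{H^s}. \tag{6.1}$$
Indeed, in a local trivialization of $\nu$ we have $\pi(z,v)=(v,\gamma(z,v))$ with $\gamma$ smooth. By Lemma 2 and Sobolev embedding, the inner expression is at most $C\|F(v,\cdot)\|_{H^{1+\delta}(\mathbb R^2)}$, after cutting $F$ off. Now use
$$H^{1+2\delta}(\mathbb R^4)\subset H^\delta(\mathbb R^2;H^{1+\delta})\subset L^p(\mathbb R^2;H^{1+\delta}).$$

Second, for $\zeta\in C_c^\infty(U)$,
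$$\Big\|\zeta\int_{S^2}w\,\tilde F\,dv\Big\|_{H^{1/2}}\le C_{\zeta,\epsilon}\|w\|_{L^\infty\mathcal B}\|F\|_{L^2(M)}. \tag{6.2}$$
To prove this, cover each circle $Y_x$ by a bounded number of short arcs. On an arc meeting the support of $\zeta$, the coordinate $v$ is constant, and $z(\theta)$ is an admissible curve after a fixed rescaling. So $\|\zeta w\|_{H^b(Y_x)}\le C\|w\|_{L^\infty\mathcal B}$. Since $\tilde F$ is constant on $Y_x$, Lemma 1 gives (6.2).

Let $a(z,\cdot)$ be the restriction of $\pi^*A$ to $S_z$. By (6.1) it is an $L^p$ connection depending continuously on $z$. By the ASD equation and Fubini's theorem it is flat for almost every $z$. By continuity it is flat, in distributions, for every $z$.

A distributionally flat $L^p$ connection on a simply connected planar domain, with $p>2$, has a unique $W^{1,p}_{\rm loc}$ parallel section with any given value at a point [Mar]. Since $S^2$ is simply connected, each $S_z$ carries a parallel unitary frame of class $W^{1,p}$.

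Approximate this frame on $S_{z_0}$ in $W^{1,p}$ by a smooth unitary frame, and extend the latter over $\mathcal N$. In this gauge $\|a(0,\cdot)\|_{L^p}$ is as small as we wish. By (6.1), shrinking $U$ and then $\epsilon$ makes $\|a\|_{L^p\mathcal B}$ as small as we wish.

After a cutoff equal to 1 near $\pi(Y|_{\bar U})$, regard $A$ as a matrix of 1-forms on $M$. Let $A_j$ be its dyadic approximants and $a_j$ their restrictions to the spheres. These need not be flat. By (6.1) and (3.1),
$$a_j\to a\ \text{ in }L^p\mathcal B,\qquad\|\partial_z^\alpha a_j\|_{L^p\mathcal B}\le C_\alpha2^{j|\alpha|}. \tag{6.3}$$

On the round sphere, with $dv$ of total mass 1, let $\mathcal K=\Delta^{-1}d^*$. Then $\mathcal K\,df=f-\int f$, and $\mathcal K$ maps $L^p$ to $W^{1,p}$. Its kernel is $O(1/\operatorname{dist})$. Since $p>2$, both $\mathcal K$ and its transpose $\mathcal K'$ map $L^p\mathcal B$ to $L^\infty\mathcal B$, with norms bounded independently of $U$ and $\epsilon$.

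For large $j$ we can therefore solve
$$u=1-\mathcal K(au),\qquad u_j=1-\mathcal K(a_ju_j) \tag{6.4}$$
by Neumann series in $L^\infty\mathcal B$, with $|u-1|\le\frac12$. The $u_j$ are smooth and converge uniformly to $u$.

A parallel frame $\tilde u$ on $S_z$ satisfies $\tilde u=\int\tilde u-\mathcal K(a\tilde u)$. By uniqueness, $\tilde u=u\int\tilde u$. Hence $u$ is itself parallel. Together with (6.1) and (6.4), this gives
$$d_vu+au=0,\qquad\|u(z,\cdot)-u(z',\cdot)\|_{W^{1,p}}\le C|z-z'|^\delta. \tag{6.5}$$
In particular, $u^*u$ depends only on $z$.

### 6.2 The gain of half a derivative

**Lemma 6.** *The function $u^*u$ is in $H^t_{\rm loc}(U)$. So is $m_\chi=\int\chi(v)u(\cdot,v)\,dv$, for every $\chi\in C^\infty(S^2)$.*

*Proof.* Call a sequence $(w_j)$ *tame* if $\|\partial_z^\alpha w_j\|_{L^\infty\mathcal B}\le C_\alpha2^{j|\alpha|}$ for all $\alpha$. Differentiating (6.4) and using (6.3) shows, by induction on $|\alpha|$, that $(u_j)$ is tame.

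Let $(w_j)$ be a tame sequence of smooth matrix functions. Solve by a Neumann series
$$\eta_j=\mathcal K'\big(w_j-\langle\eta_j,a_{j+1}\rangle\big)$$
for matrices $\eta_j$ of 1-forms on $S^2$. The bracket combines the matrix product with contraction of 1-forms. The same induction shows that $(\eta_j)$ is tame.

The difference $D_j=u_{j+1}-u_j$ satisfies
$$D_j+\mathcal K(a_{j+1}D_j)=-\mathcal K\big((a_{j+1}-a_j)u_j\big).$$
Multiply on the left by $w_j-\langle\eta_j,a_{j+1}\rangle$ and integrate over $S^2$. This gives
$$\int w_jD_j\,dv=-\int\langle\eta_j,a_{j+1}-a_j\rangle\,u_j\,dv. \tag{6.6}$$

Apply $\partial_z^\alpha$ to the right side. Each entry becomes a finite sum of integrals $\int w\tilde F\,dv$. In each, $F$ is a derivative of some order $i\le|\alpha|$ of a component of $A_{j+1}-A_j$, and $\|w\|_{L^\infty\mathcal B}\le C2^{j(|\alpha|-i)}$. By (6.2) and (3.1), for all integers $l\ge0$,
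$$\Big\|\zeta\int w_jD_j\,dv\Big\|_{H^{l+1/2}}\le C2^{j(l-s)}c_j=C2^{j(l+1/2-t)}c_j .$$
By the summation principle, $\sum_j\int w_jD_j\,dv$ converges in $H^t_{\rm loc}$.

Taking $w_j=\chi$ proves the claim for $m_\chi$. For $u^*u=\int u^*u\,dv$, use the identity
$$u_{j+1}^*u_{j+1}-u_j^*u_j=u_{j+1}^*D_j+(u_j^*D_j)^*,$$
and take $w_j=u_{j+1}^*$ and $w_j=u_j^*$. ∎

### 6.3 The holomorphic bundle

**Lemma 7.** *Every point of $\mathbb{CP}^3$ has a neighbourhood $\Omega$ such that $\pi^*V$ has a continuous frame $\psi$ over $q^{-1}(\Omega)$ with $\bar\partial\psi+(\pi^*A)^{0,1}\psi=0$ off $Y$. Near $z_0\in P$ we can arrange that $\psi(z,v)=u(z,v)\Phi(z)$ on $Y$, with $\Phi$ continuous.*

*Proof.* By (G1), (G2) and the ASD equation, the curvature of $\pi^*A$ has zero $(0,2)$-part off $Y$.

Since $A\in L^{4/(1-2\delta)}(M)$, Hölder's inequality gives $\int_{B_\rho}|\pi^*A|^2\le C\rho^{4+4\delta}$ locally on $\mathcal F\setminus Y$. So Lemma 3 applies at every point outside $P$.

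Near $z_0$, use the coordinates $(z,v,r)$ for the point of $\mathcal F$ obtained from $(z,v)\in Y$ by multiplying $\lambda$ by $e^{-r}$. Put $y=rv\in\mathbb R^3$. The map $q$ induces a homeomorphism from a neighbourhood of $(z,y)=0$ onto a neighbourhood of $z_0$.

Since $q$ is holomorphic on the discs, $\partial_rq=J\beta$ at $r=0$, where $J$ is the complex structure of $\mathbb{CP}^3$. So as $r\to0$ the images of $\partial_z,\ \partial_r,\ r^{-1}\partial_v$ tend uniformly to
$$\partial_z,\qquad J\beta,\qquad J\partial_v\beta .$$
These form a basis, by (G4) and because $P$ is totally real. The homeomorphism and its inverse thus have bounded derivatives off submanifolds of codimension 3. Hence it is bi-Lipschitz near $0$, and we may check Morrey bounds in the Euclidean coordinates $(z,y)$.

Let $\varrho$ be a mollifier on $\mathbb R^3$, and put
$$f(z,v,r)=\int u(z-rz',v)\varrho(z')\,dz',\qquad\omega=f^{-1}(df+\pi^*A\,f).$$
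Then $f$ is continuous and invertible, and $f=u$ at $r=0$. By (6.5),
$$|\partial_zf|+|\partial_rf|\le Cr^{\delta-1},\qquad\|(d_v+a)f\|_{L^p(S^2)}=\|(d_v+a)(f-u)\|_{L^p(S^2)}\le Cr^\delta .$$
Also $\pi^*A(\partial_r)=0$, and $\pi^*A(\partial_z)$ is bounded in $L^p(S^2)$ by (6.1). Measuring $\omega$ in the Euclidean metric of $(z,y)$, we obtain
$$\|\omega(z,\cdot,r)\|_{L^p(S^2)}\le Cr^{\delta-1}.$$

Fix $z$ and a ball $B$ in $y$-space of radius $\rho$, whose centre has norm $R$.

- If $R\le2\rho$, then $\int_B|\omega|^2dy\le C\int_0^{3\rho}r^{2\delta}dr\le C\rho^{1+2\delta}$.
- If $R>2\rho$, then $v$ ranges over a cap of area $O(\rho^2/R^2)$. Since $1-2/p=\delta$, Hölder's inequality gives
$$\int_B|\omega|^2dy\le C\rho R^2\cdot R^{2\delta-2}(\rho/R)^{2\delta}=C\rho^{1+2\delta}.$$

Integrating in $z$ gives the bound $C\rho^{4+2\delta}$ on six-dimensional balls. Thus $\omega^{0,1}$ has finite Morrey norm near $z_0$.

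The form $\omega^{0,1}$ satisfies the integrability equation off $P$, because it is the transform of $(\pi^*A)^{0,1}$ by $f\in C^0\cap H^1_{\rm loc}$. By Lemma 4 it satisfies the equation across $P$. Lemma 3 provides $\Phi$, and $\psi=f\,q^*\Phi$ is the required frame. ∎

By Lemma 4, the transition matrices $\psi^{-1}\psi'$ are pull-backs of invertible holomorphic matrices. They define a holomorphic bundle $E$ on all of $\mathbb{CP}^3$. The frames $\psi$ define a continuous isomorphism $g:q^*E\to\pi^*V$ satisfying (2.1).

On $Y$, the matrix
$$h=\psi^*\psi=\Phi^*(u^*u)\Phi \tag{6.7}$$
depends only on $z$. It defines a continuous metric on $E|_P$ for which $g$ is a twistor identification.

### 6.4 Regularity of the metric

Since $t>\frac32$, the space $H^t_{\rm loc}(\mathbb R^3)$ is an algebra. By (6.7) and Lemma 6, it remains to prove that $\Phi|_P\in H^t_{\rm loc}$.

The frame $\psi$ is continuous for $r\ge0$ and holomorphic in $\theta+ir$. Let $\chi_0(x,\theta)$ be a cutoff. Stokes' theorem, applied with an almost holomorphic extension of $\chi_0$, shows that
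$$\int\chi_0\psi\,e^{-i\tau\theta}d\theta=O(|\tau|^{-N})\qquad(\tau\to-\infty)$$
for every $N$, uniformly in $x$. So the wave front set of $\psi|_Y$ contains no covector that is negative on $X$.

Fix a nonzero covector $(z_1,\xi_1)$ over the domain of $\Phi|_P$. By (G4) there is a smooth $\chi\ge0$ on $S^2$, with $\int\chi=1$, supported where $\xi_1(\beta(z_1,v))<0$. By the rule for wave front sets under fibre integration [Hö, §8.2], the function
$$\psi_\chi=\int\chi\psi\,dv=m_\chi\Phi$$
is microlocally smooth at $(z_1,\xi_1)$. Also $|m_\chi-1|\le\frac12$, so $m_\chi^{-1}\in H^t_{\rm loc}$ by Lemma 6.

Suppose that $\Phi\in H^\sigma_{\rm loc}$ with $0\le\sigma<t$. This holds for $\sigma=0$. Put $\sigma'=\min(t,\sigma+\delta)$.

Choose a cutoff $\zeta$ with $\zeta(z_1)\neq0$ such that $w=\zeta\psi_\chi\in H^\sigma$ has Fourier transform rapidly decreasing in an open cone $\Gamma\ni\xi_1$. Choose $m\in H^t(\mathbb R^3)$ equal to $m_\chi^{-1}$ on the support of $\zeta$. Then $\zeta\Phi=mw$.

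Split $w=w_1+w_2$ with $\hat w_1=1_\Gamma\hat w$. Then $w_1$ lies in every Sobolev space, so $mw_1\in H^t$.

For $\xi$ in a smaller cone about $\xi_1$ and $\xi'\notin\Gamma$, we have $|\xi-\xi'|\ge c(|\xi|+|\xi'|)$. Writing $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, we obtain on that cone
$$\langle\xi\rangle^{\sigma'}|\widehat{mw_2}(\xi)|\le C\int\langle\xi-\xi'\rangle^t|\hat m(\xi-\xi')|\;\langle\xi'\rangle^{\sigma'-t}|\hat w(\xi')|\,d\xi' .$$
The right side is the convolution of an $L^2$ function with an $L^1$ function, because $t-\sigma'+\sigma\ge t-\delta>\frac32$. So $\Phi$ is microlocally $H^{\sigma'}$ at $(z_1,\xi_1)$.

The covector was arbitrary, so $\Phi\in H^{\sigma'}_{\rm loc}$. After finitely many steps $\Phi\in H^t_{\rm loc}$. This completes the proof of Theorem A′. ∎

**Proof of Corollary B.** By (a), (c) and the last sentence of §5, the given connection is $\gamma\cdot\lim A_j$, where the $A_j$ are smooth and ASD and $\gamma\in H^{s+1}$ is unitary. Since $s+1>2$, the map $\gamma$ is an $H^{s+1}$-limit of smooth unitary isomorphisms $\gamma_j$. The connections $\gamma_j\cdot A_j$ converge as required. ∎

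## 7. Compact gauge groups: proof of Theorem A

Embed $G$ in $U(n)$. By the Mostow–Palais theorem, $G$ is the stabilizer of a vector $\tau_0$ in a finite-dimensional real orthogonal representation $W_{\mathbb R}$ of $U(n)$. Its complexification $W$ is a holomorphic representation of $GL_n(\mathbb C)$.

The stabilizer of $\tau_0$ in $GL_n(\mathbb C)$ is $G_{\mathbb C}=G\exp(i\mathfrak g)$. Indeed, suppose $\kappa e^{i\xi}\tau_0=\tau_0$ with $\kappa\in U(n)$ and $\xi\in\mathfrak u(n)$. Then $e^{i\xi}\tau_0$ is real, so $e^{2i\xi}\tau_0=\tau_0$. As $i\xi$ acts self-adjointly, $\xi\tau_0=0$. Hence $\xi\in\mathfrak g$ and $\kappa\in G$.

The two sides of Theorem A can therefore be described using the associated bundles $W(V)$ and $W(E)$.

1. A $G$-connection is a pair $(V,A)$ with a parallel section $\tau_V$ of $W(V)$ whose values in unitary frames lie in $U(n)\tau_0$.
2. A holomorphic $G_{\mathbb C}$-bundle with a reduction over $P$ is a pair $(E,h)$ with a holomorphic section $\tau_E$ of $W(E)$. Its values lie in $GL_n(\mathbb C)\tau_0$, and in $h$-unitary frames over $P$ they lie in $U(n)\tau_0$.

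In description 2, the matrix of $h$ in a local $G_{\mathbb C}$-frame takes values in the closed submanifold $\exp(i\mathfrak g)\cong G_{\mathbb C}/G$ of the positive matrices. So the reduction has the same regularity as $h$.

In description 1, we may allow $\tau_V\in H^{s+1}$. Such a section is uniformly close to a smooth section of the $U(n)/G$-bundle. Two nearby points of $U(n)/G$ are related by $e^\xi$ for a unique small $\xi$ orthogonal to the isotropy algebra of the first, and $\xi$ depends smoothly on both points. So an $H^{s+1}$ gauge transformation makes $\tau_V$ smooth.

Let $g$ be a twistor identification. We claim that the equation
$$g\,q^*\tau_E=\pi^*\tau_V$$
matches the two kinds of section bijectively.

Given $\tau_V$, Lemma 4 shows that $g^{-1}\pi^*\tau_V$ descends to a holomorphic section $\tau_E$. Given $\tau_E$, express $g\,q^*\tau_E$ in a unitary frame of $V_x$. It is holomorphic on the disc over $x$ and $W_{\mathbb R}$-valued on the boundary, so it is constant. It therefore descends to a continuous section $\tau_V$, which is parallel and of class $H^{s+1}$ by Lemma 5. It is smooth if $A$ is.

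The conditions on the values correspond, because $g$ is invertible everywhere and isometric on $Y$. In Theorem A′(c), $\Phi$ preserves $\tau_E$ exactly when $\gamma$ preserves $\tau_V$. Theorem A follows. ∎

## 8. Proof of Theorem C

Take $E=\mathcal O$ and $h=e^f$ with $f$ real. Write $q^*f=\sum f^{(m)}(x)\lambda^m$ on $Y$. The construction of §5 becomes
$$g=e^w,\qquad w=\tfrac12f^{(0)}+\sum_{m>0}f^{(m)}\lambda^m,\qquad(\pi^*A)^{0,1}=-\bar\partial w. \tag{8.1}$$
By (5.2), $A$ is a real-linear expression in $df^{(0)}$ and $f^{(1)}$, with smooth coefficients.

**Part 1.** Choose $f\in H^{3/2}(P)$ that is not essentially bounded. Lemma 1, applied to derivatives of order at most 2, shows that $f\mapsto f^{(m)}$ is bounded from $H^{3/2}$ to $H^2$. By smooth approximation we obtain an ASD connection $A\in H^1$ and a function $w\in L^2(\mathcal F)$ with $(\pi^*A)^{0,1}=-\bar\partial w$.

Suppose $A$ has a twistor identification $g'$ with some pair having a continuous metric. Each point of $P$ has arbitrarily small neighbourhoods $\Omega$ with $q^{-1}(\Omega)$ simply connected. There, in a holomorphic frame, $g'=e^{w'}$ with $w'$ continuous.

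The function $w-w'$ is in $L^2_{\rm loc}(\Omega)$ and holomorphic off $P$. By Lemma 4 it is holomorphic on $\Omega$. So $w$ is bounded near $Y$. But the boundary value of $2\operatorname{Re}w$ is $q^*f$, a contradiction.

A change of gauge alters only $\operatorname{Im}w$, so the same argument applies in every gauge.

**Part 2.** In a chart on $P$ take
$$f(z)=\sum_{j\ge0}2^{-j\mu}\varphi(2^jz),\qquad0\ne\varphi\in C_c^\infty(\{\tfrac12<|z|<1\};\mathbb R).$$
By scaling, $f\in H^\sigma$ for all $\sigma<\mu+\frac32$, so §5 applies. The supports of the terms are disjoint, so scaling also shows that $f\notin C^{\mu'}$ for $\mu'>\mu$.

Each immersed circle $q|_{Y_x}$ spends time $O(2^{-j})$ in the support of the $j$-th term, uniformly in $x$. So that term contributes $O(2^{j(|\alpha|-\mu-1)})$ to $\partial_x^\alpha f^{(m)}$, for every $\alpha$. Since $\mu$ is not an integer, it follows that $f^{(m)}\in C^{\mu+1}$. Hence $A\in C^\mu$. By Theorem A′(c), its twistor metric is $e^f$ up to holomorphic isomorphism. This proves the first assertion.

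Finally, suppose that $C^\mu$ connections corresponded exactly to $C^{\mu'}$ metrics. The example forces $\mu'\le\mu$, so every $C^\mu$ metric would correspond to a $C^\mu$ connection. Such a connection lies in $H^s$ for all $s<\mu$. By Theorem A′(a) and (c), every $C^\mu$ metric would then lie in $H^{\mu+1/4}$. This fails for a metric that locally equals a large constant plus $\sum_j2^{-j\mu}\cos(2^jz_1)$. ∎
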